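\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}

\title{Large-time behavior of solutions of parabolic equations on the real line: resolution into traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded solutions of $u_t=u_{xx}+f(u)$ on the real line whose initial data are constant near $\pm\infty$, or approach constants at a Gaussian rate. For any $C^2$ function $f$ with nondegenerate zeros, we prove that every such solution converges, uniformly on $\R$, to a finite superposition of traveling and standing waves which move apart. The data may change sign and oscillate, and their limits may be unstable equilibria. The same holds for the equation $u_t=u_{xx}+f(u,u_x)$, provided the two limits are not both unstable equilibria. We also show that an unstable limit is invaded by every nonconstant solution of this kind, either at the linear spreading speed or by a pushed front. Earlier descriptions of the solution on the whole line required front-like or nonnegative data, or else stable limits together with a gradient structure.
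\end{abstract}

\noindent\emph{Key words}: Parabolic equations on $\R$, traveling waves, propagating terraces, entire solutions, spatial trajectories, zero number

\tableofcontents

\section{Introduction and main results}

We study the Cauchy problem
\begin{align}
u_t&=u_{xx}+f(u,u_x), && x\in\R,\ t>0,\label{eq}\\
u(x,0)&=u_0(x), && x\in\R,\label{ic}
\end{align}
where $f=f(s,p)$ is a $C^2$ function on $\R^2$ and $u_0$ is bounded and continuous. The principal case is the reaction-diffusion equation, in which $f$ is independent of $p$. By a \emph{bounded solution} we mean a global classical solution such that $u$ is bounded on $\R\times(0,\infty)$ and, if $f$ depends on $p$, so is $u_x$. We set $g(s):=f(s,0)$ and assume:
\begin{description}
\item[(ND)] $g'(\ga)\ne0$ whenever $g(\ga)=0$.
\end{description}
A zero $\ga$ of $g$ is \emph{stable} if $g'(\ga)<0$ and \emph{unstable} if $g'(\ga)>0$. A \emph{wave} with speed $c\in\R$ is a nonconstant solution of
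\begin{equation}\label{ode}
\phi''+c\phi'+f(\phi,\phi')=0,\qquad x\in\R,
\end{equation}
which is bounded in $C^1$ and has finitely many critical points. We use the same name for the solution $\phi(x-ct)$ of \eqref{eq}. The limits $\phi(\pm\infty)$ exist and are zeros of $g$. Monotone fronts, nonmonotone fronts and pulses are all included.

The question we address is whether a bounded solution eventually looks, on the whole line, like finitely many waves placed side by side. It is the parabolic counterpart of the soliton resolution problem. Its study goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP} and to Fife and McLeod \cite{FM1,FM2}.

For reaction-diffusion equations, a positive answer is known in three settings. The first is that of front-like data, which take values essentially between their two limits. The solution then approaches a propagating terrace of monotone fronts \cite{FM1,FM2,VVV,DGM,Pmem}. The second is that of nonnegative data vanishing at infinity, treated for generic $f$ by Matano and Pol\'a\v{c}ik \cite{MP}. The third is that of data close to \emph{stable} zeros at both ends, treated by Risler \cite{Ri} for generic gradient systems by variational methods. When $f$ depends on $u_x$ these methods do not apply, and the results we know concern front-like data; see \cite{Cr}.

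Much less is known when a limit of $u_0$ is an unstable zero and the solution takes values on both sides of it. Pauthier and Pol\'a\v{c}ik \cite{PP} proved that if $u(\cdot,t)$ has finitely many critical points, then all its locally uniform limit profiles are steady states. Moving fronts are invisible in that topology. As for the leading front, the marginal stability conjecture (see \cite{AHS}) predicts that steep data select a front which either travels at the linear spreading speed or is pushed. Avery and Scheel \cite{AS} proved the selection of pulled fronts, for very general equations, from open classes of data. Oliver-Bonafoux and Risler \cite{OR} proved convergence to pushed fronts at the leading edge for data with negative weighted energy.

We settle the question for reaction-diffusion equations and all data satisfying the following condition.
\begin{description}
\item[(G)] There are $\theta^\pm\in\R$ and $C,\nu>0$ with $|u_0(x)-\theta^\pm|\le Ce^{-\nu x^2}$ for $\pm x\ge0$.
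\end{description}
In particular, any compactly supported continuous function is admissible. We can also let $f$ depend on $u_x$, to the following extent.
\begin{description}
\item[(S)] Either $f$ is independent of $p$, or $\theta^-$ and $\theta^+$ are not both unstable zeros of $g$.
\end{description}

\begin{theorem}\label{main}
Assume \emph{(ND)}, \emph{(G)}, \emph{(S)}, and let the solution $u$ of \eqref{eq}, \eqref{ic} be bounded. Then there are an integer $N\ge0$, zeros $\ga_0,\dots,\ga_N$ of $g$, waves $\phi_1,\dots,\phi_N$ with speeds $c_1\le\dots\le c_N$, and $C^1$ functions $X_1,\dots,X_N$ with the following properties.
\begin{itemize}
\item[(i)] $\phi_j(-\infty)=\ga_{j-1}$ and $\phi_j(+\infty)=\ga_j$. The zeros $\ga_1,\dots,\ga_{N-1}$ are stable.
\item[(ii)] As $t\to\infty$, one has $X_j'(t)\to c_j$ and $X_{j+1}(t)-X_j(t)\to\infty$.
\item[(iii)] As $t\to\infty$,
\begin{equation}\label{resolution}
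\sup_{x\in\R}\Big|u(x,t)-\ga_0-\sum_{j=1}^N\big(\phi_j(x-X_j(t))-\ga_{j-1}\big)\Big|\to0.
\end{equation}
\end{itemize}
\end{theorem}

The second theorem identifies the wave which invades an unstable limit. A symmetric statement holds at $-\infty$.

\begin{theorem}\label{select}
Under the hypotheses of Theorem \ref{main}, let $\theta^+$ be an unstable zero of $g$ and $u_0\not\equiv\theta^+$. Put $a=g'(\theta^+)$, $b=f_p(\theta^+,0)$. Then $N\ge1$, $\ga_N=\theta^+$, and one of the following holds:
\begin{itemize}
\item[(i)] $c_N=2\sqrt a-b$, the linear spreading speed;
\item[(ii)] $c_N>2\sqrt a-b$ and $\phi_N$ is pushed, that is, $\phi_N(x)-\theta^+=O(e^{-(c_N+b)x/2})$ as $x\to+\infty$.
\end{itemize}
\end{theorem}

The next corollary covers, for instance, the Allen--Cahn equation with arbitrary compactly supported data.

\begin{corollary}
Let $f(s,p)=g(s)$ satisfy \emph{(ND)}, $g(0)=0$, $g'(0)=1$, and $g(s)/s\le1$ for $s\neq0$. If $u_0\not\equiv0$ has compact support and $u$ is bounded, then \eqref{resolution} holds with $N\ge2$, $c_1=-2$ and $c_N=2$.
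\end{corollary}
\begin{proof}
Theorem \ref{select} gives $c_1\le-2$ and $c_N\ge2$. The opposite inequalities follow from the bound $|u(x,t)|\le Ce^{2t-|x|}$, which the comparison principle provides.
\end{proof}

\begin{remark}
(i) Some condition on the tails is necessary. Already for the Fisher equation, level sets may accelerate \cite{HR}, and for exponentially small tails their speed may oscillate forever \cite{Y,HN}. Remark \ref{nonosc} gives an alternative to (G). At a stable limit, (G) is more than is required in \cite{MP,Ri}, and \cite{Pmem} does not need (ND). Thus our theorems do not contain those results.

(ii) We leave open the case excluded by (S). This hypothesis enters the proof of Theorem \ref{main} only through Lemma \ref{anchor}.
\end{remark}

Our proof takes its strategy from \cite{PP}. There, the zero number of the difference between $u$ and a spatial translate of $u$ restricts the spatial trajectories of the entire solutions in the limit set. These entire solutions are then classified, and the nonstationary ones turn out to move in one direction, which is incompatible with recurrence. We apply the first step to infinitesimal translations in \emph{all directions of the $(x,t)$-plane}, and we take limits in all moving frames. The one-way motion we find is a flux of zeros of $u_t+cu_x$ across a level curve of $u$. The nondegeneracy of the projection $u\mapsto(u,u_x)$ on limit sets is an idea from the theory on the circle \cite{AF,FMP}. The use of the slope as a function of the level goes back to \cite{KPP,FM2}.

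Section \ref{s2} contains the facts about waves that we need and the key proposition. Known results are collected in Section \ref{s3}. The proposition is proved in Sections \ref{s4} and \ref{s5}, and the theorems are derived from it in Section \ref{s6}.

From now on (ND) is assumed and $u$ is a bounded solution. The closure of the range of $u$ contains finitely many zeros $\ga$ of $g$, and only these are considered below. We fix $\e>0$ such that the intervals $[\ga-2\e,\ga+2\e]$ are pairwise disjoint and $g'\neq0$ on each of them.

\section{Traveling waves and spatial trajectories}\label{s2}

\subsection{Waves near a zero of $g$}

The linearization of \eqref{ode} at a zero $\ga$ has the characteristic equation
\begin{equation}\label{char}
\mu^2+(c+b)\mu+a=0,\qquad a=g'(\ga),\quad b=f_p(\ga,0).
\end{equation}

\begin{lemma}\label{unst}
Let $\ga$ be unstable and let $\phi$ be a wave with speed $c$. If $\phi(+\infty)=\ga$, then $c+b\ge2\sqrt a$. If $\phi(-\infty)=\ga$, then $c+b\le-2\sqrt a$.
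\end{lemma}
\begin{proof}
If $|c+b|<2\sqrt a$, a nonconstant orbit $(\phi,\phi')$ tending to $(\ga,0)$ winds around this point infinitely often. This produces infinitely many critical points. If $c+b\ge2\sqrt a$ the point is a sink, and if $c+b\le-2\sqrt a$ it is a source.
\end{proof}

The next lemma is a classical phase plane comparison (cf.\ \cite{FM1}). Among the waves which leave a stable zero, the slower ones are steeper.

\begin{lemma}\label{slope}
Let $\ga$ be stable. Consider the waves $\phi$ satisfying
\begin{equation}\label{leave}
\phi(0)=\ga+\e,\qquad |\phi-\ga|\le\e\ \text{ on }(-\infty,0].
\end{equation}
Each of them has $\phi(-\infty)=\ga$ and $\phi'>0$ on $(-\infty,0]$, and is determined by its speed. If two of them, $\phi$ and $\tilde\phi$, have speeds $c<\tilde c$, then $\phi'(0)>\tilde\phi'(0)$.
\end{lemma}
\begin{proof}
The choice of $\e$ gives $\phi(-\infty)=\ga$. So $(\phi,\phi')$ lies on the unstable manifold of the saddle $(\ga,0)$, and $\phi'/(\phi-\ga)\to\mu(c)$ as $x\to-\infty$, where $\mu(c)$ is the positive root of \eqref{char}. The function $(\phi-\ga)\phi'$ is positive near $-\infty$. It has no first zero in $(-\infty,0]$, since its derivative there would be $-(\phi-\ga)g(\phi)>0$. This proves the first assertion.

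Write $\phi'=p(\phi)$, so that $p'=-c-f(s,p)/p$ on $(\ga,\ga+\e]$, and define $\tilde p$ likewise. Since $\mu(c)>\mu(\tilde c)$, we have $p>\tilde p$ near $\ga$. At a first point where $p=\tilde p$ we would have $(p-\tilde p)'=\tilde c-c>0$, which is impossible.
\end{proof}

\subsection{A key result on solutions with tame derivatives}

We call a function $w(x,t)$ \emph{tame} if for every $\ell>0$ there are continuous functions $R^\pm(t)$ such that, for all large $t$,
\begin{equation}\label{tame}
\pm R^\pm(t)\ge\ell t,\qquad w(R^\pm(t),t)\ne0.
\end{equation}
Put $w_c:=u_t+cu_x$. We will work under two conditions on $u$.
\begin{description}
\item[(T1)] There are $K>0$ and zeros $\ga^\pm$ of $g$ such that $\sup_{\pm x\ge Kt}|u(x,t)-\ga^\pm|\to0$ as $t\to\infty$.
\item[(T2)] The function $u_x$ is tame, and so is $w_c$ for all but countably many $c\in\R$.
\end{description}
Both are preserved, with a corresponding change of $f$, by the reflections $x\mapsto-x$ and $u\mapsto-u$ and by passing to a uniformly moving frame.

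\begin{proposition}\label{key}
Assume \emph{(T1)} and \emph{(T2)}. Assume also that $f$ is independent of $p$ or that one of $\ga^\pm$ is stable. Then the conclusion of Theorem \ref{main} holds, with $\ga_0=\ga^-$ and $\ga_N=\ga^+$.
\end{proposition}

Here is the geometry behind the proof. As in \cite{PP}, the \emph{spatial trajectory} of a function $\varphi\in C^1(\R)$ is $\tau(\varphi):=\{(\varphi(x),\varphi'(x)):x\in\R\}$. For a solution $V$ of \eqref{eq}, the motion of $\tau(V(\cdot,t))$ is measured by the Jacobian of the map $(x,t)\mapsto(V,V_x)$,
\[
W_V:=V_xV_{xt}-V_tV_{xx}.
\]
We show that an entire solution $U$ in the limit set of $u$ is independent of $x$, or is a wave, or has $W_U\ne0$ everywhere. We then follow a level curve of $u$ bordering a long interval on which $u$ is close to a stable zero. At times when the slope of $u$ on this curve is stationary, $W_u$ vanishes there, so Lemma \ref{slope} ties the slope to the speed. As a result, for a suitable $c$, every oscillation of the slope carries zeros of $w_c$ across the curve, always in the same direction. There are only finitely many such zeros, so the slope converges and a wave emerges. We then repeat the argument on the other side of this wave.

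\section{Preliminaries}\label{s3}

By parabolic estimates, $u$, $u_x$, $u_t$, $u_{xx}$ and $u_{xt}$ are bounded and uniformly H\"older continuous for $t\ge\delta$, for each $\delta>0$.

\subsection{Zero number}

The functions $u_x$ and $w_c$, and differences of bounded solutions, satisfy linear equations
\begin{equation}\label{lin}
w_t=w_{xx}+q_1(x,t)w_x+q_0(x,t)w,
\end{equation}
where $q_0$, $q_1$, $\partial_xq_1$, $\partial_tq_1$ are bounded for $t\geq\delta$. A zero of $w(\cdot,t)$ is \emph{multiple} if $w_x$ vanishes there too. For the following lemma see \cite{An,Ch}; the version with moving endpoints is discussed in \cite[Section 3.1]{PP}.

\begin{lemma}\label{zero}
Let $w\not\equiv0$ be a bounded solution of \eqref{lin} on $\R\times J$, with $J$ an open interval. Then the zeros of $w(\cdot,t)$ are isolated for every $t\in J$. Let $I(t)$ be either $\R$, or a bounded interval with continuous endpoints at which $w\ne0$. Then the number of zeros of $w(\cdot,t)$ in $I(t)$ is nonincreasing in $t$. If it is finite, it decreases strictly across any time at which one of these zeros is multiple.
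\end{lemma}

We will often use the following consequence. \emph{If $w$ is a tame solution of \eqref{lin}, then for large $t$ its zeros in $(R^-(t),R^+(t))$ are simple and form finitely many disjoint continuous curves.} When (T1) is assumed, we take $\ell=K$ in \eqref{tame}.

Multiple zeros persist under perturbations, as observed by Du and Matano \cite{DM}.

\begin{lemma}\label{robust}
Let $w$ be as in Lemma \ref{zero}, with a multiple zero at $(x_0,t_0)$. For every neighborhood $Q$ of this point there is $\eta>0$ with the following property. If $\tilde w$, $\tilde w_x$ are continuous and $|\tilde w-w|+|\tilde w_x-w_x|<\eta$ in $Q$, then $\tilde w$ has a multiple zero in $Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{zero}, $Q$ contains a closed rectangle such that $w\neq0$ on its lateral sides, while $w$ has different numbers of zeros, all simple, on its top and bottom. The same is true of $\tilde w$ if $\eta$ is small. If all zeros of $\tilde w$ in the rectangle were simple, their number would not depend on $t$.
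\end{proof}

\subsection{Entire solutions and level curves}

Let $\cE$ be the set of all locally uniform limits
\begin{equation}\label{lim}
U=\lim_{n\to\infty}u(\cdot+x_n,\cdot+t_n),\qquad x_n\in\R,\quad t_n\to\infty.
\end{equation}
The derivatives listed at the start of this section converge as well. The elements of $\cE$ are entire solutions of \eqref{eq}. The set $\cE$ is compact and invariant under translations in $x$ and $t$. The set $\tau(\cE):=\{(U(0,0),U_x(0,0)):U\in\cE\}$ is compact and connected, because it is the nested intersection of the closures of the connected sets $\bigcup_{t\ge T}\tau(u(\cdot,t))$.

Let $V$ be $u$ or an element of $\cE$. A \emph{level curve} of $V$ is a $C^1$ function $Y(t)$ such that $V(Y(t),t)$ is constant and the \emph{slope} $P(t):=|V_x(Y(t),t)|$ is positive. Along it,
\begin{equation}\label{level}
Y'=-V_t/V_x,\qquad PP'=W_V.
\end{equation}
A \emph{limit along $Y$} is a limit of $V(\cdot+Y(t_n),\cdot+t_n)$ with $t_n\to\infty$. It belongs to $\cE$.

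\begin{lemma}\label{barb}
If $P(t)$ has a positive limit as $t\to\infty$, then every limit $U$ along $Y$ satisfies $U_x(0,0)\ne0$ and $W_U(0,0)=0$. For $V\in\cE$, the same holds with $t\to-\infty$.
\end{lemma}
\begin{proof}
By \eqref{level}, $Y'$ is bounded, so $(P^2)'$ is uniformly continuous. Since $P^2$ converges, $(P^2)'\to0$.
\end{proof}

\subsection{Backward uniqueness}

In Section \ref{s6} we use the one-dimensional case of a theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. It requires no boundary condition.

\begin{theorem}\label{ess}
Let $V(y,s)$ be continuous on $[y_1,\infty)\times[-1,0]$, with $V_y$, $V_{yy}$, $V_s$ square integrable on bounded subsets. Assume that
\[
|V_s-V_{yy}|\le C(|V|+|V_y|),\qquad |V|\le Ce^{Cy^2},\qquad V(\cdot,0)\equiv0.
\]
Then $V\equiv0$.
\end{theorem}

\section{Entire solutions in $\cE$}\label{s4}

In this section and the next, (T1) and (T2) are assumed. For large $t$, the critical points of $u(\cdot,t)$ in $[-Kt,Kt]$ lie on finitely many $C^1$ curves, say $k$ of them. Each curve consists either of nondegenerate maxima or of nondegenerate minima. If $\xi$ is a curve of maxima and $M(t)=u(\xi(t),t)$, then
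\begin{equation}\label{max}
M'(t)=u_t(\xi(t),t)<g(M(t)).
\end{equation}
For minima the inequality is reversed.

\subsection{Classification}

If $U$ in \eqref{lim} is not one of the constants $\ga^\pm$, then
\begin{equation}\label{cone}
Kt_n-|x_n|\to\infty.
\end{equation}
Indeed, otherwise (T1) shows that $U(\cdot,0)$ equals $\ga^+$ or $\ga^-$ on a half-line, and Lemma \ref{zero} makes $U$ constant.

We call $U\in\cE$ \emph{flat} if $U_x\equiv0$, \emph{expanding} if $W_U>0$ on $\R^2$, and \emph{contracting} if $W_U<0$ on $\R^2$.

\begin{lemma}\label{class}
Let $U\in\cE$ not be flat. Then $U(\cdot,t)$ has at most $k$ critical points for each $t$, all nondegenerate. Moreover, $U$ is a wave, or is expanding, or is contracting.
\end{lemma}
\begin{proof}
By Lemma \ref{robust} and \eqref{cone}, a multiple zero of $U_x$ would give multiple zeros of $u_x$ in $|x|<Kt$ at arbitrarily large times. So the zeros of $U_x(\cdot,t)$ are simple. They are therefore limits of zeros of $u_x(\cdot+x_n,t+t_n)$, and there are at most $k$ of them.

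Suppose that $W_U$ vanishes at some point. There $(U_x,U_{xx})\ne(0,0)$, and $(U_t,U_{xt})$ is a multiple of this vector. Hence $U_t+cU_x$ has a multiple zero for some $c$. Assume that $U_t+cU_x\not\equiv0$. By Lemma \ref{robust}, for \emph{every} $c'$ close to $c$ the function $w_{c'}$ then has multiple zeros in $|x|<Kt$ at arbitrarily large times. This contradicts (T2). Thus $U_t+cU_x\equiv0$, and $U$ is a wave.
\end{proof}

In particular, the limits in Lemma \ref{barb} are waves. It also follows that $U(\pm\infty,t)$ exist for every $U\in\cE$. The convergence is locally uniform in $t$, since $U_t$ is bounded, and the limits solve $\dot\Theta=g(\Theta)$.

\subsection{Contracting and expanding solutions}

Let $U\in\cE$ be contracting. By Lemmas \ref{zero} and \ref{class}, the number $m$ of critical points of $U(\cdot,t)$ is constant for $t$ near $-\infty$. They form continuous curves $\zeta_1<\dots<\zeta_m$. Put $\zeta_0=-\infty$ and $\zeta_{m+1}=+\infty$.

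\begin{lemma}\label{laps}
The limits $e_i:=\lim_{t\to-\infty}U(\zeta_i(t),t)$ exist for $0\le i\le m+1$. For $0\le i\le m$ there are a level curve $Y_i$ between $\zeta_i$ and $\zeta_{i+1}$ and a wave $\psi_i$ in $\cE$, with speed $\sigma_i$, such that:
\begin{itemize}
\item[(i)] $U(\cdot+Y_i(t),t)\to\psi_i$ locally uniformly and $Y_i'(t)\to\sigma_i$ as $t\to-\infty$;
\item[(ii)] $\psi_i$ runs from $e_i$ to $e_{i+1}$ on the maximal interval $J_i\ni0$ on which $\psi_i'\ne0$, and $\psi_0(-\infty)=e_0$, $\psi_m(+\infty)=e_{m+1}$;
\item[(iii)] $\sigma_0\ge\sigma_1\ge\dots\ge\sigma_m$.
\end{itemize}
For expanding $U$, the same holds with $t\to+\infty$ and the inequalities in \emph{(iii)} reversed.
\end{lemma}
\begin{proof}
Fix $i$. Let $I(t)$ be the open interval of values of $U(\cdot,t)$ on $(\zeta_i(t),\zeta_{i+1}(t))$. Its endpoints are continuous in $t$. For $v\in I(t)$ let $P(v,t)$ be $|U_x|$ at the point of this interval where $U=v$, and put $P(v,t)=0$ for other $v$. Since $U_{xx}$ is bounded, $P^2$ is Lipschitz in $v$, uniformly in $t$.

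By \eqref{level}, $P(v,t)$ increases as $t$ decreases, for as long as $v\in I(t)$. The Lipschitz bound then keeps $v$ away from the endpoints of $I(t)$, so $v$ stays in $I(t)$ at all earlier times. Thus the intervals $I(t)$ are nested and their endpoints converge. Also, $P(\cdot,t)$ converges uniformly to a continuous function $Q$ which is positive exactly between $e_i$ and $e_{i+1}$.

Take a level $v$ with $Q(v)>0$, and let $Y_i$ be its level curve. Any limit along $Y_i$ as $t\to-\infty$ is a wave $\psi$, by Lemmas \ref{barb} and \ref{class}. On the maximal interval $J\ni0$ where $\psi'\neq0$ we have $|\psi'|=Q(\psi)$. As $\psi'$ tends to zero at the ends of $J$, the function $\psi$ runs from $e_i$ to $e_{i+1}$ on $J$. This first-order equation and $\psi(0)=v$ determine $\psi$ on $J$. Then \eqref{ode} determines its speed, and $\psi$ on all of $\R$. The limit is therefore unique, which gives (i).

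The wave $\psi_0$ is monotone on $(-\infty,0]$ and $\psi_m$ is monotone on $[0,\infty)$, which completes (ii). Statement (iii) follows from $Y_i<Y_{i+1}$. The expanding case is the same with the direction of time reversed.
\end{proof}

We can now show that a nonconstant element of $\cE$ cannot retreat from an unstable zero.

\begin{lemma}\label{invade}
Let $\beta$ be an unstable zero with $f_p(\beta,0)=0$. If $U\in\cE$ satisfies $|U-\beta|\le\e$ on $(-\infty,0]\times[1,\infty)$, then $U\equiv\beta$.
\end{lemma}
\begin{proof}
The solution $U(-\infty,t)$ of $\dot\Theta=g(\Theta)$ stays within $\e$ of $\beta$ for $t\geq 1$, so it equals $\beta$. We may thus assume that $U$ is not flat, and we derive a contradiction.

Suppose that $U$ is a wave or is expanding. Then there is a level curve $Y$ with $U(\cdot+Y(t),t)\to\psi$ and $Y'\to\sigma$ as $t\to\infty$, where $\psi$ is a wave with speed $\sigma$ and $\psi(-\infty)=\beta$. Lemma \ref{unst} gives $\sigma<0$. So $Y\to-\infty$, and hence $|\psi-\beta|\le\e$ on $\R$. But then $\psi(+\infty)=\beta$, and Lemma \ref{unst} gives $\sigma>0$.

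Suppose that $U$ is contracting. In Lemma \ref{laps} we have $e_0=\beta$, so $\sigma_m\le\sigma_0<0$ and therefore $e_{m+1}\ne\beta$. Consequently $U(+\infty,t)$ converges, as $t\to\infty$, to a zero other than $\beta$. For large $t$, the critical points of $U(\cdot,t)$ form finitely many curves. On them $U_tU_{xx}=-W_U\ne0$, so the critical values are monotone and converge. Choose $\e'\in(\e,2\e)$ such that $\beta\pm\e'$ are not among their limits. Then
\[
Y(t):=\min\{x:|U(x,t)-\beta|=\e'\}
\]
is a level curve for large $t$, and $Y(t)>0$ by hypothesis. Its slope decreases, by \eqref{level}.

If the slope has a positive limit, all limits along $Y$ are waves which tend to $\beta$ at $-\infty$. Then $\limsup Y'<0$ by Lemma \ref{unst}. If the slope tends to zero, all limits along $Y$ are flat, since a nondegenerate critical point at the origin is excluded by the choice of $\e'$. In that case $U_t(Y(t),t)$ tends to $g(\beta\pm\e')$, which has the sign of $U_x(Y(t),t)$. Hence $Y'\to-\infty$. Both cases contradict $Y>0$.
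\end{proof}

\section{Proof of Proposition \ref{key}}\label{s5}

A \emph{plateau} at a zero $\ga$ is a continuous function $Z(t)$, defined for large $t$, such that $u(\cdot+Z(t),t)\to\ga$ locally uniformly as $t\to\infty$. We describe $u$ to the right of a plateau, first for stable $\ga$ and then for unstable $\ga$. After that we find a plateau to start from.

\subsection{The wave next to a stable plateau}

We need to exclude multiple zeros for a whole interval of speeds at once.

\begin{lemma}\label{baire}
Every nonempty open interval contains an interval $[c',c'']$, $c'<c''$, with the following property. There is $T$ such that no $w_c$ with $c\in[c',c'']$ has a multiple zero in $\{t>T,\ |x|<Kt\}$.
\end{lemma}
\begin{proof}
We have $w_c\equiv0$ for at most one $c$, and we shrink the interval to avoid this value. Let $G_n$ be the set of $c$ in the interval for which $w_c$ has a multiple zero in $\{t>n,\ |x|<Kt\}$. It is open by Lemma \ref{robust}. By (T2), $\bigcap_nG_n$ is countable. By Baire's theorem, some $G_n$ is not dense.
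\end{proof}

\begin{lemma}\label{step}
Let $Z$ be a plateau at a stable zero $\ga$. Then one of the following holds as $t\to\infty$.
\begin{itemize}
\item[(a)] $\sup_{x\ge Z(t)}|u(x,t)-\ga|\to0$.
\item[(b)] There is a wave $\phi$ with speed $c$, $\phi(-\infty)=\ga$ and $|\phi(0)-\ga|=\e$, together with a level curve $X$ and a Lipschitz plateau $\tilde Z$ at $\phi(+\infty)$, such that $X'\to c$, $X-Z\to\infty$, $\tilde Z-X\to\infty$, and
\[
\sup_{Z(t)\le x\le\tilde Z(t)}|u(x,t)-\phi(x-X(t))|\to0.
\]
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: the level curve.} By \eqref{max}, a maximum value $M(t)$ which is once at most $\ga+2\e$ satisfies $\limsup M\le\ga$. Hence, for large $t$,
\begin{equation}\label{nomax}
\text{$u(\cdot,t)$ has no local maximum in $[-Kt,Kt]$ with value in $[\ga+\tfrac\e2,\ga+2\e]$.}
\end{equation}
The symmetric statement holds for minima below $\ga$. Define
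\[
X(t):=\inf\{x>Z(t):|u(x,t)-\ga|=\e\}\in(Z(t),+\infty].
\]
Clearly $X-Z\to\infty$. Let $t$ be large and $X(t)$ finite. Then $|X(t)|<Kt$ by (T1). Also $u_x(X(t),t)\ne0$, for otherwise $X(t)$ would be a nondegenerate local maximum point of $|u-\ga|$. It follows that the set of large $t$ with $X(t)<\infty$ is both open and closed. So for large $t$, either $X\equiv\infty$ or $X$ is a level curve.

Wherever $|u-\ga|\le\e$, the function $u-\ga$ solves \eqref{lin} with $q_0=g(u)/(u-\ga)\le-\mu_0<0$. Comparison with $\pm(\eta+\e e^{-\mu_0(t-T)})$, for small $\eta$ and large $T$, gives the following fact.
\begin{quote}
$(*)$ If $|u-\ga|\le\e$ between two plateaus at $\ga$, or everywhere to the right of one, then $u\to\ga$ uniformly in that region.
\end{quote}
Thus (a) holds if $X\equiv\infty$. We continue with the other case. By symmetry we may assume $u(X(t),t)=\ga+\e$, so that the slope is $P(t)=u_x(X(t),t)$.

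\emph{Step 2: limits along $X$.} Let $\Gamma$ consist of the pair $(0,+\infty)$ and of all pairs $(\phi'(0),c)$, where $\phi$ is a wave with speed $c$ satisfying \eqref{leave}. By Lemma \ref{slope},
\begin{equation}\label{order}
p>\tilde p\iff c<\tilde c\qquad\text{for }(p,c),(\tilde p,\tilde c)\in\Gamma.
\end{equation}
Let $U=\lim u(\cdot+X(t_n),\cdot+t_n)$. If $U$ is a wave, its profile satisfies \eqref{leave}. If $U$ is flat, then $P(t_n)\to0$ and $u_t(X(t_n),t_n)\to g(\ga+\e)<0$, so $X'(t_n)\to+\infty$. In both cases $(P(t_n),X'(t_n))$ converges to a point of $\Gamma$. By \eqref{level} and Lemma \ref{class}, one of these two cases occurs if all $t_n$ belong to
\[
S:=\{t:P'(t)=0\}.
\]

\emph{Step 3: the slope converges.} Suppose not. Then both $\limsup P$ and $\liminf P$ are approached along sequences in $S$. By Step 2, along subsequences of these, $X'$ has two different limits in $(-\infty,+\infty]$. Choose $[c',c'']$ strictly between these limits as in Lemma \ref{baire}, and fix $c\in(c',c'')$ with $w_c$ tame. For every $\sigma\in\R$ we have, at the point $(X(t),t)$,
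\begin{equation}\label{jet}
w_\sigma=(\sigma-X')P,\qquad \partial_xw_\sigma=P'+(\sigma-X')u_{xx}.
\end{equation}
If $t\in S$, then $w_\sigma$ with $\sigma=X'(t)$ has a multiple zero at $X(t)$. So for large $T$, the set $S\cap[T,\infty)$ is the union of the disjoint, closed, unbounded sets
\[
S_-:=\{t\in S:t\ge T,\ X'(t)\le c'\},\qquad S_+:=\{t\in S:t\ge T,\ X'(t)\ge c''\}.
\]
By Step 2, \eqref{order} and compactness, we can enlarge $T$ so that
\begin{equation}\label{sep}
P(s_-)>P(s_+)\qquad(s_-\in S_-,\ s_+\in S_+).
\end{equation}
We also take $T$ so large that the zeros of $w_c$ between its curves $R^\pm$ are simple, and constant in number, for $t\ge T$.

Let $n(t)$ be the number of zeros of $w_c(\cdot,t)$ in $(R^-(t),X(t))$. This function is bounded, and it is locally constant where $X'\ne c$. At a time with $X'=c$ we have $P'\neq0$, and by \eqref{jet} a curve $\eta(t)$ of zeros meets $X$, with $\partial_xw_c=P'$ there. Suppose $P'>0$. Then at nearby times $\eta<X$ is equivalent to $w_c(X,t)>0$, that is, to $X'<c$. If $P'<0$, it is equivalent to $X'>c$. Therefore
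\begin{equation}\label{count}
\begin{aligned}
&n-\mathbf 1_{\{X'<c\}}\ \text{ is constant on intervals where }P'>0,\\
&n-\mathbf 1_{\{X'>c\}}\ \text{ is constant on intervals where }P'<0.
\end{aligned}
\end{equation}
Let $(s_1,s_2)$ be a component of the complement of $S$, with $s_1\ge T$. If $s_1$ and $s_2$ lie in the same set $S_\pm$, then $n(s_2)=n(s_1)$. If $s_1\in S_+$ and $s_2\in S_-$, then $P'>0$ on $(s_1,s_2)$ by \eqref{sep}. If $s_1\in S_-$ and $s_2\in S_+$, then $P'<0$ there. In \emph{both} of these cases \eqref{count} gives $n(s_2)=n(s_1)+1$.

Between two points of $S_-\cup S_+$, the times with $X'=c$ form a compact set, which is covered by finitely many such components. Hence $n$ is nondecreasing on $S_-\cup S_+$, and it increases strictly between any point of $S_-$ and any later point of $S_+$. Both sets are unbounded, so $n$ is unbounded. This is a contradiction.

\emph{Step 4: conclusion.} Suppose that $P\to0$. Then every limit along $X$ is flat, since otherwise it would have a nondegenerate maximum with value $\ga+\e$, contrary to \eqref{cone} and \eqref{nomax}. By Step 2, $X'\to+\infty$, which contradicts $X<Kt$.

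So $P$ has a positive limit. By Lemmas \ref{barb} and \ref{class}, all limits along $X$ are waves. By Lemma \ref{slope}, they are all the same wave $\phi$. Thus $u(\cdot+X(t),t)\to\phi$ locally uniformly, and $X'$ tends to the speed of $\phi$. Choose a Lipschitz function $L(t)\to\infty$ which grows so slowly that $X-L>Z$ and
\[
\sup_{|x|\le2L(t)}|u(x+X(t),t)-\phi(x)|\to0.
\]
Then $X-L$ is a plateau at $\ga$, and $\tilde Z:=X+L$ is a Lipschitz plateau at $\phi(+\infty)$. Applying $(*)$ between $Z$ and $X-L$, we obtain (b).
\end{proof}

\subsection{No wave lies beyond an unstable plateau}

\begin{lemma}\label{last}
In case \emph{(b)} of Lemma \ref{step}, assume that $\beta:=\phi(+\infty)$ is unstable. Then $\sup_{x\ge\tilde Z(t)}|u(x,t)-\beta|\to0$.
\end{lemma}
\begin{proof}
Replacing $u(x,t)$ by $u(x-bt,t)$ with $b=f_p(\beta,0)$, we may assume $f_p(\beta,0)=0$. Then $c>0$ by Lemma \ref{unst}, so $\tilde Z\to+\infty$. Fix $\delta\in(0,\e]$ and put
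\[
D(t):=\inf\{x>\tilde Z(t):|u(x,t)-\beta|\ge\delta\}.
\]
We have $D-\tilde Z\to\infty$, and we must show that $D(t)=\infty$ for all large $t$. If not, then since $D(t)\to\infty$ we can find $t_n\to\infty$ with
\[
D(t_n)<\infty,\qquad D(t)>D(t_n)\quad(t\ge t_n+1).
\]
Indeed, otherwise we could construct a sequence of times, at least one unit apart, along which $D$ is finite and nonincreasing.

Let $U$ be a limit of a subsequence of $u(\cdot+D(t_n),\cdot+t_n)$. Then $|U(0,0)-\beta|=\delta$. Fix $x\le0$ and $t\ge1$. Since $\tilde Z$ is Lipschitz, for large $n$ we have
\[
\tilde Z(t_n+t)<x+D(t_n)<D(t_n+t).
\]
Hence $|U(x,t)-\beta|\le\delta$. This contradicts Lemma \ref{invade}.
\end{proof}

\subsection{Existence of a stable plateau}

\begin{lemma}\label{anchor}
Under the hypotheses of Proposition \ref{key}, either $u(\cdot,t)$ converges uniformly to a zero of $g$, or there is a plateau at a stable zero.
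\end{lemma}
\begin{proof}
If $\ga^+$ or $\ga^-$ is stable, take $Z=2Kt$ or $Z=-2Kt$. So we assume that both are unstable, that $f(s,p)=g(s)$, and that $u$ does not converge uniformly to a constant. Let $F'=g$ and $H(s,p)=p^2/2+F(s)$. Along a wave with speed $c$,
\begin{equation}\label{energy}
\frac{d}{dx}H(\phi,\phi')=-c\,\phi'^2.
\end{equation}

\emph{Step 1: the highest energy level.} Let $h:=\max_{\tau(\cE)}H$. Suppose that $U\in\cE$ and $H(U,U_x)=h$ at the origin. If $W_U\ne0$, the map $(U,U_x)$ is open. This is impossible, as $H$ has no local maxima. By \eqref{energy}, $U$ is not a wave with nonzero speed. Nor is it flat and nonconstant, because $F$ increases strictly along nonconstant solutions of $\dot\Theta=g(\Theta)$. So $U$ is a constant or a wave with speed zero.

Consequently $\ga:=U(+\infty,0)$ is a zero of $g$ with $\ga\in\cE$ and $F(\ga)=h$. If $\ga$ were unstable, $(\ga,0)$ would be a strict local minimum point of $H$, hence isolated in $\tau(\cE)$. As $\tau(\cE)$ is connected, $u$ would converge uniformly. So $\ga$ is stable.

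Any $U\in\cE$ with $U(0,0)=\ga$ has $U_x(0,0)=0$ and $H=h$ at the origin. By the above it is a steady state, so $U\equiv\ga$. It is therefore enough to find a continuous curve along which $u\to\ga$.

By (T1), $u-\ga$ is tame and has no zeros in $|x|\ge Kt$ for large $t$. If it has zeros for all large $t$, a curve of zeros will do. Otherwise we may assume, by symmetry, that $u<\ga$ for large $t$. Since $\ga\in\cE$, there is a curve $\xi$ of maxima whose value $M(t)$ has $\limsup M=\ga$. We assume that
\[
\underline M:=\liminf_{t\to\infty}M(t)<\ga
\]
and derive a contradiction. The function $M$ crosses each level in $(\underline M,\ga)$ upwards, so $g>0$ on $(\underline M,\ga)$ by \eqref{max}. Fix $\kappa>0$ such that $F$ takes no value in $(h-\kappa,h)$ at a zero of $g$. Let $\delta>0$ be so small that $\ga-\delta>\underline M$ and $F(\ga-\delta)>h-\kappa$.

\emph{Step 2: for small $\delta$, no wave in $\cE$ has a critical value in $[\ga-\delta,\ga)$.} Let $\phi$ be such a wave, with speed $c$ and with the critical point at $0$. This point is a strict local maximum, and $F(\phi(0))\in(h-\kappa,h)$. So $c\ne0$ by \eqref{energy}. Let $c>0$; the other case is symmetric. Then $F(\phi(-\infty))=h$ and $F(\phi(+\infty))\le h-\kappa$. Since $\phi$ has at most $k$ critical points, $\int_\R\phi'^2\le C_1$ with $C_1$ depending only on $u$. Hence $c\ge\kappa/C_1$.

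On $(-\infty,0)$ we have $\phi'^2\ge2(F(\phi(0))-F(\phi))$. So on its interval of monotonicity ending at $0$, the function $\phi$ takes all values in $[\underline M,\ga-\delta)$. Integrating \eqref{energy} over $(-\infty,0)$, we get
\[
h-F(\ga-\delta)\ge\frac{\kappa}{C_1}\int_{\underline M}^{\ga-\delta}\sqrt{2(F(\ga-\delta)-F(s))}\,ds.
\]
This fails for small $\delta$. We fix such a $\delta$.

\emph{Step 3: a contracting solution and its past.} Choose $t_n\to\infty$ with $M(t_n)=\ga-\delta$ and $M'(t_n)\le0$, such that $u(\cdot+\xi(t_n),\cdot+t_n)$ has a limit $U$. At the origin, $U_x=0$, $U_t\le0$ and $U_{xx}=U_t-g(\ga-\delta)<0$, so $W_U\le0$ there. By Step 2 and Lemma \ref{class}, $U$ is contracting.

Let $\zeta(t)$, $t_-<t<t_+$, be the maximal curve of critical points of $U$ through the origin. The value $U(\zeta(t),t)=\lim M(t_n+t)$ lies in $[\underline M,\ga]$, and it decreases because $W_U<0$. If an endpoint $t_\pm$ is finite, then $|\zeta|\to\infty$ there, since all critical points are nondegenerate. At $t_-$ this would increase the number of zeros of $U_x$, contrary to Lemma \ref{zero}. So $t_-=-\infty$.

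In the notation of Lemma \ref{laps}, we thus have $\zeta=\zeta_i$ for some $1\le i\le m$, and $e_i\in(\ga-\delta,\ga]$. The number $e_i$ is a critical value of $\psi_i$ or a zero of $g$. By Step 2, $e_i=\ga$. By \eqref{energy},
\[
F(e_j)-F(e_{j+1})=\sigma_j\int_{J_j}\psi_j'^2\qquad(0\le j\le m),
\]
and $F(e_j)\le h=F(e_i)$ for all $j$. Hence $\sigma_{i-1}\le0\le\sigma_i$. By Lemma \ref{laps}(iii), both vanish, and $\sigma_j\ge0$ for $j<i$ while $\sigma_j\le0$ for $j\ge i$. It follows that $F(e_j)=h$ for all $j$. Now $F(U(\pm\infty,t))$ is at most $h$, tends to $h$ as $t\to-\infty$, and increases strictly unless $U(\pm\infty,t)$ is constant. Therefore
\[
U(-\infty,t)=e_0,\qquad U(+\infty,t)=e_{m+1}\qquad(t\in\R).
\]

\emph{Step 4: the future.} For $0<t<t_+$ we have $U(\zeta(t),t)\in[\underline M,\ga-\delta)$. The closure of this interval contains neither $e_0$ nor $e_{m+1}$. So $\zeta$ cannot escape to infinity in finite time, and $t_+=\infty$.

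Let $\chi$ solve $\chi''+g(\chi)=0$ with $\chi(0)=\ga-\delta$ and $\chi'(0)=0$. We have $e_{i+1}<\ga$ and $F(e_{i+1})=h$, and no zero of $g$ lies on the level $F(\ga-\delta)$. So $\chi$ is periodic, with some period $\rho$. The points $(U(\zeta(t),t),0)$, $t>0$, lie inside the closed curve $\tau(\chi)$, while $(e_0,0)$ and $(e_{m+1},0)$ lie outside. Thus $\tau(U(\cdot,n))$ meets $\tau(\chi)$ for each $n\in\mathbb N$. In other words, $U(\cdot,n)-\chi(\cdot-a_n)$ has a multiple zero at a point $\rho l_n+r_n$, where $l_n\in\mathbb Z$ and $a_n,r_n\in[0,\rho]$.

Along a subsequence, $a_n\to a_*$, $r_n$ converges, and $U(\cdot+\rho l_n,\cdot+n)\to\tilde U\in\cE$. The function $\tilde U-\chi(\cdot-a_*)$ has a multiple zero, and it is not identically zero by Lemma \ref{class}. By Lemma \ref{robust}, $U-\chi(\cdot-a_*)$ has multiple zeros at arbitrarily large times. But it has finitely many zeros at each time, since $e_0$ and $e_{m+1}$ are outside the range of $\chi$. This contradicts Lemma \ref{zero}.
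\end{proof}

\subsection{Completion of the proof}

If $u$ converges uniformly, take $N=0$. Otherwise start from the plateau of Lemma \ref{anchor} and apply Lemma \ref{step}. We stop if (a) holds. If (b) holds and $\phi(+\infty)$ is unstable, we apply Lemma \ref{last} and stop. If (b) holds and $\phi(+\infty)$ is stable, we repeat the procedure with $\tilde Z$.

The procedure terminates. Indeed, by \eqref{cone}, each wave it produces contributes at least $\e/2$ to the total variation of $u(\cdot,t)$ on $[-Kt,Kt]$ for large $t$. That variation is at most $2(k+1)\sup|u|$. To the right of the last plateau, $u$ converges uniformly to a zero of $g$, which is $\ga^+$ by (T1). We treat the region to the left of the initial plateau in the same way, after the reflection $x\mapsto-x$.

Numbering the waves from left to right, we obtain curves
\[
Z_0<X_1<Z_1<\dots<X_N<Z_N
\]
whose mutual distances tend to infinity. Here $Z_j$ is a plateau at a zero $\ga_j$, which is stable if $0<j<N$. The difference $u-\phi_j(\cdot-X_j)$ tends to zero uniformly on $[Z_{j-1},Z_j]$. On that interval, $\phi_i(\cdot-X_i)$ tends uniformly to $\ga_i$ if $i<j$ and to $\ga_{i-1}$ if $i>j$. Together with the uniform convergence outside $[Z_0,Z_N]$, this gives \eqref{resolution}. The speeds are ordered because the curves $X_j$ are. \qed

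\section{Rapidly convergent initial data}\label{s6}

It remains to derive (T1) and (T2) from (G), and to prove Theorem \ref{select}. Under (G), the solution may well have infinitely many critical points. We show that there are nevertheless curves, far out in the tails, which the critical points eventually never cross.

\subsection{Asymptotics along rays}

We work at $+\infty$. Let $\Theta$ solve $\dot\Theta=g(\Theta)$ with $\Theta(0)=\theta^+$. By (G),
\[
|u_0(x)-\theta^+|\le Ce^{\mu^2/(4\nu)-\mu x}\qquad(x\in\R,\ \mu\ge0).
\]
The difference $u-\Theta$ solves a linear equation of the form \eqref{lin}. If its coefficients are bounded by $L$, then $e^{-\mu x+(\mu^2+L\mu+L)t}$ is a supersolution. This shows first that $u(+\infty,t)=\Theta(t)$ for as long as $\Theta$ exists. So $\Theta$ is bounded and global, and $L$ can be taken independent of time. We now move the origin of time to $t=1$ and use local parabolic estimates. This gives
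\begin{equation}\label{tail}
|u-\Theta|+|u_x|+|u_{xx}|\le C\exp\big(C\mu^2-\mu x+(\mu^2+C\mu+C)t\big)
\end{equation}
for all $x\in\R$, $t\ge0$, $\mu\ge0$. Here and below, $C$ is independent of $\mu$ and $\la$. Put
\[
A(t)=\int_0^tg'(\Theta(s))\,ds,\qquad B(t)=\int_0^tf_p(\Theta(s),0)\,ds.
\]
Both are $O(t)$.

\begin{lemma}\label{ray}
Let $\tilde u\not\equiv u$ be a bounded solution which also satisfies \eqref{tail}, and let $d=u-\tilde u$. There are arbitrarily large $\la$ such that, along the curve $x=2\la t-B(t)$, one has $d\ne0$ for large $t$ and
\[
d_x/d\to-\la,\qquad d_{xx}/d\to\la^2\qquad(t\to\infty).
\]
\end{lemma}
\begin{proof}
Let $v(x,t):=e^{-A(t)}d(x-B(t),t)$ and $r:=v_t-v_{xx}$. Since $f\in C^2$,
\begin{equation}\label{rem}
|r|\le C\omega\,(|v|+|v_x|),
\end{equation}
where $\omega(x,t)$ is the value of $|u-\Theta|+|u_x|+|\tilde u-\Theta|+|\tilde u_x|$ at $(x-B(t),t)$. Both $\omega$ and $|v|+|v_x|$ obey the bound \eqref{tail}, with a larger $C$. We use this bound with $\mu=\la\pm1$ for $v(\cdot,0)$, and with $\mu=(\la\pm1)/2$ for each factor in \eqref{rem}. For $\la\ge1$ we obtain
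\begin{equation}\label{mom}
\int_\R e^{\la z}|v(z,0)|\,dz\le Ce^{C\la^2},\qquad
\int_\R e^{\la z}|r(z,s)|\,dz\le Ce^{C\la^2+(\la^2/2+C\la)s}.
\end{equation}
Let $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. For $x=2\la t$ and $0\le s<t$,
\[
\frac{G(x-z,t-s)}{G(x,t)}=\sqrt{\frac{t}{t-s}}\,\exp\Big(\la z-\la^2s-\frac{(z-2\la s)^2}{4(t-s)}\Big).
\]
Hence Duhamel's formula and \eqref{mom} give, for all large $\la$ and all $t\ge1$,
\begin{equation}\label{growth}
\frac{|v(2\la t,t)|}{G(2\la t,t)}\le Ce^{C\la^2}\Big(1+\int_0^t\sqrt{\frac t{t-s}}\,e^{-s}\,ds\Big)\le Ce^{C\la^2}.
\end{equation}

We now apply the Appell transformation. Define $V(y,s)$, for $-1\le s<0$, by
\[
v(x,t)=G(x,t)\,V(x/t,-1/t).
\]
Then $r=t^{-2}G\,(V_s-V_{yy})$ and $v_x=G\,(t^{-1}V_y-yV/2)$. By \eqref{tail} with $\mu=1$, we have $\omega(yt,t)\le Ce^{-(y-C)t}$. So \eqref{rem} and \eqref{growth} show that, for some $y_0$,
\[
|V_s-V_{yy}|\le C(|V|+|V_y|),\qquad |V|\le Ce^{Cy^2}\qquad(y\ge y_0,\ -1\le s<0).
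\]
By interior parabolic estimates, $V$ extends continuously to $s=0$, and it has the regularity required in Theorem \ref{ess} for every $y_1>y_0$. If $V(\cdot,0)$ vanished on $[y_1,\infty)$, that theorem would make $d$ vanish on an open set, contrary to Lemma \ref{zero}.

Thus $V(2\la,0)\ne0$ for arbitrarily large $\la$. For such $\la$, as $t\to\infty$,
\[
\frac{v(2\la t+z,t+s)}{v(2\la t,t)}\to e^{-\la z+\la^2s}\qquad\text{locally uniformly in }(z,s)\in\R^2.
\]
The function $v$ solves a homogeneous linear equation with bounded, uniformly H\"older continuous coefficients. By Schauder estimates, the first two $z$-derivatives converge too.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

As $t\to\infty$, $\Theta(t)$ converges to a zero $\ga^+$. This zero is unstable only if $\theta^+$ itself is an unstable zero. We define $\ga^-$ in the same way at $-\infty$. Estimate \eqref{tail} with $\mu=1$, and its analog at $-\infty$, give (T1). If $u_x\equiv0$ there is nothing more to prove, so assume that $u_x\not\equiv0$.

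Apply Lemma \ref{ray} with $\tilde u=\Theta$, and consider the resulting curve. Along it, $u_x\ne0$ for large $t$. If $g(\theta^+)=0$, then along the curve
\[
\frac{w_c}{u-\theta^+}\to\la^2-\big(c+f_p(\theta^+,0)\big)\la+g'(\theta^+),
\]
and this limit vanishes for only one $c$. If $g(\theta^+)\ne0$, then $|\dot\Theta(t)|=|\dot\Theta(0)|e^{A(t)}\ge|\dot\Theta(0)|e^{-Ct}$. On the other hand, \eqref{tail} gives $w_c-\dot\Theta=O(e^{-(2\la-C)t})$ along the curve. So if $\la$ is large, every $w_c$ is eventually nonzero there.

For each integer $\ell$ we choose one such curve beyond $\ell t$, and similarly one beyond $-\ell t$. Only countably many values of $c$ are exceptional for some of these curves. This proves (T2). By (S), Proposition \ref{key} applies. \qed

\subsection{Proof of Theorem \ref{select}}

Write $\beta=\theta^+$. We know that (T1), (T2) hold and that $\ga_N=\beta$.

Suppose that $N=0$. Then $u\to\beta$ uniformly and $\theta^-=\beta$. By (S), $f$ is independent of $p$. So for each $y\in\R$, the function $u^y(x,t):=u(2y-x,t)$ is a solution whose initial datum satisfies (G). It coincides with $u$ for at most one $y$, since otherwise $u$ would be periodic in $x$ and hence constant. For all other $y$, the difference $u-u^y$ is tame by Lemma \ref{ray}. Its zero at $x=y$ is then simple for large $t$, which means that $u_x(y,t)\ne0$.

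Take $k+2$ such points, with mutual distances greater than $\pi\sqrt{2/a}$. For large $t$, the $k$ curves of critical points do not cross them. So one of the $k+1$ intervals between them contains no critical point for all large $t$. On this interval, $|u_x|$ is eventually a positive supersolution of $w_t=w_{xx}+\frac a2w$. It therefore grows exponentially, which is absurd. Hence $N\ge1$.

Pass to the moving frame in which $b=0$. By Lemma \ref{unst}, $c_N\ge2\sqrt a$. Suppose that the inequality is strict, and put $\la=c_N/2$. By \eqref{resolution} and interpolation, $|u-\beta|+|u_x|$ is as small as we wish in the region $\{t\ge T,\ x\ge X_N(t)+L\}$ if $T$ and $L$ are large. There $u-\beta$ solves \eqref{lin} with $q_1$ close to $0$ and $q_0$ close to $a$. The function $\bar w=e^{-\la(x-X_N(t))}$ satisfies
\[
\bar w_t-\bar w_{xx}-q_1\bar w_x-q_0\bar w=(\la X_N'-\la^2+\la q_1-q_0)\,\bar w>0,
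\]
because the coefficient is close to $c_N^2/4-a>0$. By \eqref{tail}, a multiple of $\bar w$ dominates $|u-\beta|$ on the parabolic boundary of the region, and hence throughout it. Letting $t\to\infty$, we obtain $|\phi_N(x)-\beta|\le C'e^{-\la x}$ for $x\ge L$ and some $C'$. \qed

\begin{remark}\label{nonosc}
In Theorem \ref{main}, condition (G) can be replaced by the following two assumptions.
\begin{itemize}
\item The limits $\theta^\pm=u_0(\pm\infty)$ exist, and any of them which is an unstable zero is approached at an exponential rate.
\item Each of the functions $u_x$ and $u_t+cu_x$, for all but countably many $c$, has finitely many zeros at some positive time.
\end{itemize}
Indeed, the second assumption gives (T2) by Lemma \ref{zero}. At an unstable limit, (T1) follows from one exponential supersolution as above. Otherwise, let $\Theta_\pm$ solve $\dot\Theta=g(\Theta)$ with initial values $\theta^+\pm\delta$. For small $\delta$ they converge to the same stable zero, and $\Theta_--Ce^{Ct-x}\le u\le\Theta_++Ce^{Ct-x}$. The end $-\infty$ is treated in the same way.
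\end{remark}

\begin{thebibliography}{99}
\footnotesize
\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988), 79--96.
\bibitem{AF} S. Angenent and B. Fiedler, The dynamics of rotating waves in scalar reaction diffusion equations, \emph{Trans. Amer. Math. Soc.} 307 (1988), 545--568.
\bibitem{AHS} M. Avery, M. Holzer and A. Scheel, Selection mechanisms in front invasion, arXiv:2512.07764.
\bibitem{AS} M. Avery and A. Scheel, Universal selection of pulled fronts, \emph{Comm. Amer. Math. Soc.} 2 (2022), 172--231.
\bibitem{Ch} X.-Y. Chen, A strong unique continuation theorem for parabolic equations, \emph{Math. Ann.} 311 (1998), 603--630.
\bibitem{Cr} E. C. M. Crooks, Stability of travelling-wave solutions for reaction-diffusion-convection systems, arXiv:math/0012181.
\bibitem{DM} Y. Du and H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, \emph{J. Eur. Math. Soc.} 12 (2010), 279--312.
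\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, \emph{Trans. Amer. Math. Soc.} 366 (2014), 5541--5566.
\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, Backward uniqueness for the heat operator in a half-space, \emph{St. Petersburg Math. J.} 15 (2004), 139--148.
\bibitem{FMP} B. Fiedler and J. Mallet-Paret, A Poincar\'e--Bendixson theorem for scalar reaction diffusion equations, \emph{Arch. Rational Mech. Anal.} 107 (1989), 325--345.
\bibitem{FM1} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.
\bibitem{FM2} P. C. Fife and J. B. McLeod, A phase plane discussion of convergence to travelling fronts for nonlinear diffusion, \emph{Arch. Rational Mech. Anal.} 75 (1981), 281--314.
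\bibitem{HN} F. Hamel and G. Nadin, Spreading properties and complex dynamics for monostable reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 37 (2012), 511--537.
\bibitem{HR} F. Hamel and L. Roques, Fast propagation for KPP equations with slowly decaying initial conditions, \emph{J. Differential Equations} 249 (2010), 1726--1745.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou S\'er. A} 1 (1937), 1--25.
\bibitem{MP} H. Matano and P. Pol\'a\v{c}ik, Dynamics of nonnegative solutions of one-dimensional reaction-diffusion equations with localized initial data. Part II: Generic nonlinearities, \emph{Comm. Partial Differential Equations} 45 (2020), 483--524.
\bibitem{OR} R. Oliver-Bonafoux and E. Risler, Global convergence towards pushed travelling fronts for parabolic gradient systems, arXiv:2306.04413.
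\bibitem{PP} A. Pauthier and P. Pol\'a\v{c}ik, Large-time behavior of solutions of parabolic equations on the real line with convergent initial data III: unstable limit at infinity, arXiv:2112.11160.
\bibitem{Pmem} P. Pol\'a\v{c}ik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\R$, \emph{Mem. Amer. Math. Soc.} 264 (2020), no. 1278.
\bibitem{Ri} E. Risler, Global behaviour of bistable solutions for gradient systems in one unbounded spatial dimension, arXiv:1604.02002.
\bibitem{VVV} A. I. Volpert, V. A. Volpert and V. A. Volpert, \emph{Traveling Wave Solutions of Parabolic Systems}, Amer. Math. Soc., Providence, 1994.
\bibitem{Y} E. Yanagida, Irregular behavior of solutions for Fisher's equation, \emph{J. Dynam. Differential Equations} 19 (2007), 895--914.
\end{thebibliography}

\end{document}
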